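\documentclass[aps,prc,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Lower bounds on the yield of excited hadrons from a quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When thermal quarks recombine suddenly, orbitally excited hadrons need not
appear with their Boltzmann weights. Within the non-relativistic recombination
model, and without choosing wave functions, we prove two inequalities for the
ratio $\rho$ of multiplicities, per spin state, of the lowest $L=1$ and $L=0$
levels. First, weakening the force between the quarks in the plasma can only
raise $\rho$. Screening therefore implies $\rho\ge e^{-\Delta/T}$, where
$\Delta$ is the excitation energy. Second, for quasi-free quarks
$\rho\ge(1+\Delta/2T)^{-1}$ at every temperature, for every binding force which
falls no faster than the Coulomb force and grows no faster than a harmonic
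force. Equality holds only for the harmonic oscillator. The familiar oscillator
result, evaluated at the measured $\Delta$, is thus the exact minimum over a
class containing the Cornell, logarithmic and usual power law potentials. At
$T=155$ MeV this minimum is three to six times the statistical model value for
several charmed hadrons. We extend the bound to sources of finite size and to
relativistic quark distributions.
\end{abstract}

\pacs{25.75.-q, 12.38.Mh, 12.39.Pn}
\keywords{quark-gluon plasma, quark recombination, excited hadrons}
\maketitle

\section{Introduction}

Most hadrons seen in a relativistic heavy-ion collision are formed as the
quark-gluon plasma (QGP) cools through the transition temperature $T_c$. It is
natural to ask which of their abundances keep a memory of the deconfined stage.
Layek, Srivastava and Sanyal \cite{lss} proposed the ratio $R^*$ of the
multiplicity of an orbitally excited hadron to that of its $L=0$ partner. They
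argued that the thermal motion of quarks is easily converted into orbital
motion, so that $R^*$ should rise once a QGP is formed, especially when the
excitation energy $\Delta$ is one to three times $T_c$. They illustrated this
with Gaussian wave functions, and noted that their estimate was not a
derivation of the enhancement.

Recombination into excited states has since been worked out in detail for the
harmonic oscillator. Kanada-En'yo and M\"uller \cite{km} computed the
$\Lambda(1520)/\Lambda$ ratio, yields for general $L$ were obtained in
refs.~\cite{exhic,sunchen}, and coalescence probabilities for oscillator states
of definite angular momentum were derived in refs.~\cite{kfk,fries25}. For a
large static source, an oscillator of frequency $\omega$ gives the $L=1$ to
$L=0$ ratio $(1+\omega/2T)^{-1}$ per spin state. This is a limit of Eq.~(9) of
ref.~\cite{km}. The force between quarks is not harmonic, however, and $\omega$
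is usually tuned. For example, a recent study of $D_s$ resonances \cite{cholee}
uses $\omega=119$ MeV, about a quarter of the actual splitting. Cornell wave
functions have been used numerically for quarkonia in $pp$ collisions
\cite{cornell}. Song and Zhao \cite{sz1,sz2} have included the attraction
between the quarks before hadronization. They found that it brings coalescence
yields close to the statistical ones, and that screening lowers the ground
state yield. We know of no earlier result which fixes the sign or the size of
the effect on $R^*$ for a general potential.

We obtain two such results here. Write
\begin{equation}
R^*=\frac{2J^*+1}{2J+1}\,\rho ,
\end{equation}
where $J^*$ and $J$ are the spins of the two hadrons. Let $V(r)$ be the
potential which binds the hadron, and $U(r)$ the potential between its
constituents in the plasma. The first result is that, for fixed $V$ and $T$,
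\begin{equation}
\rho[U_a]\ge\rho[U_b]\qquad\text{whenever $U_b-U_a$ increases with $r$.}
\label{res1}
\end{equation}
The second concerns quasi-free quarks, $U=0$, which is the case considered in
ref.~\cite{lss} and in most recombination models. If $V$ is twice continuously
differentiable for $r>0$, and
\begin{equation}
V'>0,\qquad -2\le\frac{rV''}{V'}\le 1 ,
\label{class}
\end{equation}
then at every temperature
\begin{equation}
\rho\ge\frac{1}{1+\Delta/2T},
\label{res2}
\end{equation}
with equality only for the harmonic oscillator. Neither the quark masses nor
the parameters of the potential appear in this bound.

These are exact statements about the sudden recombination model, and they refer
to the moment of hadronization. We do not derive that model from QCD. Nor do we
show that $R^*$ is discontinuous as a function of collision energy. What we
bound is the height of the step between statistical production and
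recombination from a QGP.

Section II describes the model. Eq.~(\ref{res1}) is proved in section III and
Eq.~(\ref{res2}) in section IV. Section V deals with finite sources and
relativistic distributions. Specific hadrons are discussed in section VI, and
we conclude in section VII.

\section{Physical picture and assumptions}

Consider a quark and an antiquark, or a quark and a diquark, in a color singlet
state with reduced mass $\mu$. The hadrons are eigenstates of
$K+V$, where $K={\bf q}^2/2\mu$ and $V$ is real, central and spin independent.
Just before hadronization the spins are random and the relative motion is
thermal, with Hamiltonian $K+U$. In the sudden approximation \cite{fmnb} this
density matrix is projected on the hadronic states. Let $\psi_0$ and $\psi_1$
be the lowest normalized states with $L=0$ and $L=1$, with energies $E_0$ and
$E_1=E_0+\Delta$. Then
\begin{equation}
\rho=\frac{Y_1}{Y_0},\qquad
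Y_j=\langle\psi_j|e^{-\beta(K+U)}|\psi_j\rangle,\qquad\beta=\frac1T .
\label{model}
\end{equation}
The volume, the fugacities and the center of mass motion give a common factor,
which has been dropped.

For $U=0$ this is the overlap integral of ref.~\cite{lss}, evaluated without
further approximation. Indeed, for equal masses $m$ the product of Maxwell
distributions at ${\bf P}/2\pm{\bf q}$ is exactly
$e^{-{\bf P}^2/4mT}e^{-{\bf q}^2/mT}$, so the ratio is independent of the
hadron momentum ${\bf P}$. The factor $e^{{\bf P}^2/4mT}$ in Eq.~(16) of
ref.~\cite{lss} comes from taking different kinematic limits in the numerator
and the denominator.

The reason for an enhancement is different. In a hadron gas the excited state
is suppressed by its full excitation energy. Part of this energy is potential
energy, since the $L=1$ state is the larger one. In a screened plasma,
separated quarks do not have this potential energy, and the corresponding
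suppression is absent. For $U=0$ and high temperature one has
\begin{equation}
\rho=1-\beta(\bar K_1-\bar K_0)+o(\beta),
\label{hight}
\end{equation}
where $\bar K_j$ are the mean kinetic energies. For an oscillator half of
$\Delta$ is kinetic, and for a softer potential one expects less. This is only
a motivation, since in practice $\beta\Delta\simeq 3$. The proofs below use no
expansion in $\beta$.

We choose units with $2\mu=1$ and write a radial wave function as $r^Lf(r)$.
The kinetic energy then acts on $f$ as the radial operator in $D=2L+3$
dimensions,
\begin{equation}
K_D=-\frac{d^2}{dr^2}-\frac{D-1}{r}\frac{d}{dr},\qquad
(a,b)_D=\int_0^\infty a\,b\,r^{D-1}dr .
\end{equation}
Our two states correspond to the positive ground states $f_0$ of $K_d+V$ and
$f_1$ of $K_{d+2}+V$, with $d=3$. In sections III and IV we allow any integer
$d\ge3$. The choice $d=2L+3$ compares the lowest levels with $L+1$ and $L$. The
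choice $d=6$ describes a three-quark baryon and its lowest negative parity
excitation, if the potentials depend only on the hyperradius.

All potentials are taken to be continuous for $r>0$ and at most $O(1/r)$ at the
origin. At large $r$ they are bounded below and grow at most as a power. We
assume that $E_0$ and $E_1$ lie below any continuum. Then $f_j(0)>0$, $f_j'$ is
bounded, and $f_j$ and $f_j'$ decay exponentially. These standard properties
make all the boundary terms below vanish.

The words increasing and decreasing are always meant in the weak sense. For a
positive weight $w(r)$ we write $\langle a\rangle_w=\int aw\,dr/\int w\,dr$. We
repeatedly use Chebyshev's inequality in the form
\begin{equation}
\langle a\rangle_{w_2}\ge\langle a\rangle_{w_1}
\qquad\text{if $a$ and $w_2/w_1$ are increasing,}
\label{cheb}
\end{equation}
with the opposite inequality if $a$ is decreasing.

\section{Excited hadrons from a screened plasma}

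We first need two properties of the free propagator
$P_D^\tau=e^{-\tau K_D}$. They are of a type familiar from the theory of total
positivity \cite{karlin}. With $\nu=D/2-1$, the kernel of $P_D^\tau$ with
respect to $r'^{D-1}dr'$ is
\begin{equation}
p_D(r,r')=\frac{1}{2\tau}(rr')^{-\nu}e^{-(r^2+r'^2)/4\tau}
I_\nu\!\left(\frac{rr'}{2\tau}\right).
\end{equation}
The function $\theta_\nu(z)=I_{\nu+1}(z)/I_\nu(z)$ is the logarithmic
derivative of
$z^{-\nu}I_\nu(z)\propto\int_0^\pi e^{z\cos\phi}\sin^{2\nu}\!\phi\,d\phi$. It
is positive for $z>0$, and it is increasing because its derivative is the
variance of $\cos\phi$. Therefore
\begin{equation}
\partial_r\ln p_D(r,r')=-\frac{r}{2\tau}
+\frac{r'}{2\tau}\,\theta_\nu\!\left(\frac{rr'}{2\tau}\right)
\end{equation}
increases with $r'$. It follows that $p_D(r_2,r')/p_D(r_1,r')$ increases with
$r'$ when $r_2>r_1$. This has the following consequences.

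(A) If $b>0$ and $a/b$ is monotonic, then $P_D^\tau a/P_D^\tau b$ is monotonic
in the same direction. This ratio is the average of $a/b$ with the weight
$p_D(r,r')b(r')r'^{D-1}$, so Eq.~(\ref{cheb}) applies.

(B) If $a,b>0$ and $ra/b$ is increasing, then $rP_{d+2}^\tau a/P_d^\tau b$ is
increasing. To see this, use $rr'p_{d+2}=\theta_\nu\,p_d$ with $\nu=d/2-1$. The
ratio is then the average of $\theta_\nu(rr'/2\tau)\,r'a(r')/b(r')$ with the
weight $p_d(r,r')b(r')r'^{d-1}$. The averaged function increases with both $r$
and $r'$, and Eq.~(\ref{cheb}) again applies.

The hadronic wave functions satisfy the hypothesis of (B). With $h=rf_1/f_0$,
the two Schr\"odinger equations give
\begin{equation}
\left(r^{d-1}f_0^2h'\right)'=r^df_0f_1\left(\frac{d-1}{r^2}-\Delta\right).
\end{equation}
The function $r^{d-1}f_0^2h'$ vanishes at zero and at infinity. Hence
$\Delta>0$, and this function first rises and then falls. It is therefore
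positive, so $h$ is increasing.

Now let $U_\lambda=U_a+\lambda W$, where $W=U_b-U_a$ is increasing and
$0\le\lambda\le1$. Suppose first that $U_a$ and $W$ are bounded, and define
\begin{equation}
g_0(\tau)=e^{-\tau(K_d+U_\lambda)}f_0,\qquad
g_1(\tau)=e^{-\tau(K_{d+2}+U_\lambda)}f_1 .
\end{equation}
By the Trotter formula these positive functions are the limits of
$(P_D^{\tau/n}e^{-\tau U_\lambda/n})^nf_j$. Multiplication by
$e^{-\tau U_\lambda/n}$ does not change the ratio of the two functions, and
each free step is covered by (B). Thus $rg_1(\tau)/g_0(\tau)$ is increasing in
$r$ for every $\tau$. Differentiating Eq.~(\ref{model}) by Duhamel's formula,
we get
\begin{equation}
\frac{d\ln\rho}{d\lambda}=-\int_0^\beta d\tau
\left(\langle W\rangle_{w_1}-\langle W\rangle_{w_0}\right),\qquad
w_j=g_j(\tau)\,g_j(\beta-\tau)\,r^{d-1+2j}.
\label{duhamel}
\end{equation}
The ratio $w_1/w_0$ is a product of two positive increasing functions. So
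$d\rho/d\lambda\le0$ by Eq.~(\ref{cheb}).

For unbounded potentials, cut off $U_a$ and $W$ separately at the values
$\pm N$. This keeps $W$ increasing. All the cut-off potentials lie above
$-C(1+1/r)$ for a fixed $C$, and this potential has a bounded semigroup.
Dominated convergence in the Feynman-Kac formula \cite{simon} then allows the
limit $N\to\infty$ in each $Y_j$. This proves Eq.~(\ref{res1}).

For $U=V$, Eq.~(\ref{model}) gives exactly $\rho=e^{-\Delta/T}$. Any attractive
force in the plasma which is weaker than the vacuum force therefore leads to
\begin{equation}
e^{-\Delta/T}\le\rho[U]\le\rho[0]\qquad(0\le U'\le V').
\label{sandwich}
\end{equation}
Conversely, $\rho$ can exceed $e^{-\Delta/T}$ only if the force in the plasma
is weaker than in vacuum at some separations. In this sense an excess of
excited hadrons signals screening.

As an example, take the screened Cornell potential of ref.~\cite{kms}, with
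string tension $\sigma$, Coulomb coefficient $\alpha$ and screening mass $m_D$.
Its force is
\begin{equation}
U'=\sigma e^{-m_Dr}+\frac{\alpha}{r^2}(1+m_Dr)e^{-m_Dr}.
\end{equation}
This decreases with $m_D$ at every $r$. Hence $\rho$ is an increasing function
of $m_D$, starting from the Boltzmann value at $m_D=0$.

\section{Lower bound on $R^*$ in the recombination model}

We now set $U=0$ and assume Eq.~(\ref{class}), which says that $r^2V'$ is
increasing and $V'/r$ is decreasing. It holds for $\ln r$, for $r^n/n$ with
$-1\le n\le2$, $n\ne0$, and for all positive combinations of these, such as the
Cornell potential $-\alpha/r+\sigma r$. These are the conditions under which
Baumgartner, Grosse and Martin \cite{bgm} derived the level ordering
$E(1P)\le E(2S)\le E(1D)$, which is observed in charmonium. They also imply the
assumptions made on $V$ in section II.

Writing $P_D=P_D^\beta$, define
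\begin{equation}
F_D[f]=\frac{(f,P_Df)_D}{(f,f)_D},
\end{equation}
so that $Y_0=F_d[f_0]$ and $Y_1=F_{d+2}[f_1]$. These differ both in the
function and in the dimension. We will change the two separately, passing
through $F_d[f_1]$. The argument has four steps.

(1) We begin with the shape of the ground state $f$ of $K_D+V$, with energy
$E$. Put $k=-f'/f$ and $s=k/r$. Note that $s$ is constant for a Gaussian. We
show that
\begin{equation}
k>0,\qquad k'\ge0,\qquad s'\le0,\qquad (V+2s)'\ge0 .
\label{shape}
\end{equation}
The first three properties are known from the work on level ordering
\cite{bgm,ab}. We include their short proofs.

Since $(r^{D-1}f')'=r^{D-1}(V-E)f$ and $V$ is increasing, the function
$r^{D-1}f'$ first falls and then rises. It vanishes at zero and at infinity, so
$k>0$. In terms of $k$ the Schr\"odinger equation reads
\begin{equation}
\frac{K_Df}{f}=k'-k^2+\frac{D-1}{r}\,k=E-V .
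\label{riccati}
\end{equation}
In particular $k'=O(1/r)$ and $s'=O(1/r^2)$ at the origin. The derivative of
Eq.~(\ref{riccati}) can be written in three ways,
\begin{align}
\left(r^{D-1}f^2k'\right)'&=r^{D-3}f^2\left[(D-1)k-r^2V'\right],
\label{ida}\\
\left(r^{D+1}f^2s'\right)'&=r^{D+1}f^2\left[2s^2-V'/r\right],
\label{idb}\\
\left(r^{D+1}(V+2s)'\right)'&=r^{D}\left[rV''+(D-1)V'+4kk'\right].
\label{idc}
\end{align}

Suppose that $k'<0$ on some maximal interval, possibly reaching zero or
infinity. Then $r^{D-1}f^2k'$ is negative inside the interval and vanishes at
its ends. Its derivative must be negative at one point and positive at a later
one. This is impossible, because the bracket in Eq.~(\ref{ida}) is decreasing
on the interval. Hence $k'\ge0$. Similarly, if $s'>0$ on a maximal interval,
the derivative of $r^{D+1}f^2s'$ must be positive at one point and negative at
a later one. But the bracket in Eq.~(\ref{idb}) is increasing there. Hence
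$s'\le0$. Finally, the bracket in Eq.~(\ref{idc}) is now at least
$(D-3)V'\ge0$, and $r^{D+1}(V+2s)'$ vanishes at the origin. This gives the last
property in Eq.~(\ref{shape}).

(2) Next we relate $s_1=-f_1'/rf_1$ to the excitation energy. Since
$K_{d+2}f=K_df+2sf$, we have
\begin{equation}
K_df_1=(E_1-V-2s_1)f_1 .
\label{shift}
\end{equation}
Together with the equation for $f_0$, this gives
\begin{equation}
\left[r^{d-1}f_0^2\,(f_1/f_0)'\right]'=r^{d-1}f_0f_1\,(2s_1-\Delta).
\end{equation}
The function in square brackets vanishes at zero and at infinity. As $s_1$ is
decreasing, it first rises and then falls. So $f_1/f_0$ is increasing. Also,
the right side integrates to zero. Using Eq.~(\ref{cheb}) we obtain
\begin{equation}
\frac{\Delta}{2}=\langle s_1\rangle_{f_0f_1r^{d-1}}
\ge\langle s_1\rangle_{f_1^2r^{d-1}} .
\label{gap}
\end{equation}

(3) We now change the function at fixed dimension. Call a positive, bounded,
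continuous function $f$ in the domain of $K_D$ {\it admissible} in dimension
$D$ if $K_Df/f$ is decreasing. For such a function,
\begin{equation}
-\partial_\tau\ln P_D^\tau f=\frac{P_D^\tau(K_Df)}{P_D^\tau f}
\end{equation}
is decreasing in $r$, by property (A). Integrating over $0<\tau<\beta$ shows
that $P_Df/f$ is increasing.

Let $a$ and $b$ both be admissible, with $b/a$ increasing. Apply
Eq.~(\ref{cheb}) first to $P_Da/a$, with the weights $a^2r^{D-1}$ and
$ab\,r^{D-1}$. Then apply it to $P_Db/b$, with the weights $ab\,r^{D-1}$ and
$b^2r^{D-1}$. Since $P_D$ is symmetric,
\begin{equation}
F_D[a]\le\frac{(b,P_Da)_D}{(a,b)_D}=\frac{(a,P_Db)_D}{(a,b)_D}\le F_D[b].
\label{compare}
\end{equation}

The function $f_0$ is admissible in dimension $d$, and $f_1$ in dimension
$d+2$, because $V$ is increasing. The important point is that $f_1$ is also
admissible in dimension $d$. The required monotonicity follows from
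Eq.~(\ref{shift}) and the last property in Eq.~(\ref{shape}). Further, $f_1$
lies in the domain of $K_d$, because $f_1'$ is bounded and $K_df_1=O(1/r)$ is
square integrable at the origin for $d\ge3$. Therefore
\begin{equation}
F_d[f_0]\le F_d[f_1].
\label{stepA}
\end{equation}

(4) Lastly we change the dimension at fixed function. Let $f$ be admissible in
dimension $d+2$, with $s=-f'/rf$ positive and decreasing. The Hankel transform
\begin{equation}
({\cal H}_Df)(q)=\int_0^\infty f(r)\,(qr)^{-\nu}J_\nu(qr)\,r^{D-1}dr,
\qquad\nu=D/2-1,
\end{equation}
is unitary and turns $P_D$ into multiplication by $e^{-\beta q^2}$. If
$\varphi={\cal H}_df$, the recurrence relations of the Bessel functions give
${\cal H}_{d+2}f=-\varphi'/q$ and ${\cal H}_{d+2}(sf)=\varphi$. Hence
\begin{align}
(sf,P_{d+2}f)_{d+2}&=-\int\varphi\varphi'e^{-\beta q^2}q^d\,dq
=\int\varphi^2\Big(\frac d2-\beta q^2\Big)e^{-\beta q^2}q^{d-1}dq,\nonumber\\
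(sf,P_{d+2}\,sf)_{d+2}&=\int\varphi^2e^{-\beta q^2}q^{d+1}dq .
\end{align}
Combining the two lines, we get the identity
\begin{equation}
\frac d2\,(f,P_df)_d=(sf,P_{d+2}f)_{d+2}+\beta\,(sf,P_{d+2}\,sf)_{d+2}.
\label{identity}
\end{equation}

Introduce the weights $u=f^2r^{d+1}$ and $v=f\,(P_{d+2}f)\,r^{d+1}$. The kernel
of $P_{d+2}$ is positive and symmetric, and
$2s(r)s(r')\le s(r)^2+s(r')^2$. So the right side of Eq.~(\ref{identity}) is at
most $(\langle s\rangle_v+\beta\langle s^2\rangle_v)(f,P_{d+2}f)_{d+2}$. By
step (3) the ratio $v/u$ is increasing, while $s$ and $s^2$ are decreasing.
Replacing $v$ by $u$ can therefore only raise the two averages. We then divide
by $\frac d2(f,f)_d=\langle s\rangle_u(f,f)_{d+2}$, which follows from an
integration by parts. The result is
\begin{equation}
F_d[f]\le(1+\beta\eta)\,F_{d+2}[f],\qquad
\eta=\frac{\langle s^2\rangle_u}{\langle s\rangle_u}.
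\label{stepB}
\end{equation}
One more integration by parts gives, with $w=f^2r^{d-1}$,
\begin{equation}
\eta=\frac2d\,\langle k^2\rangle_w
=\Big\langle s+\frac{rs'}{d}\Big\rangle_w\le\langle s\rangle_w .
\label{eta}
\end{equation}

For $f=f_1$, Eqs.~(\ref{gap}) and (\ref{eta}) give $\eta\le\Delta/2$. With
Eqs.~(\ref{stepA}) and (\ref{stepB}) we arrive at
\begin{equation}
Y_0=F_d[f_0]\le F_d[f_1]\le\Big(1+\frac{\Delta}{2T}\Big)F_{d+2}[f_1]
=\Big(1+\frac{\Delta}{2T}\Big)Y_1 ,
\end{equation}
which is Eq.~(\ref{res2}). Equality at any finite temperature requires $s_1'=0$
in Eq.~(\ref{eta}). Eq.~(\ref{riccati}) then gives
$V=s_1^2r^2+{\rm const}$. For this potential $F_D=(1+\beta s_1)^{-D/2}$ and
$\Delta=2s_1$, so equality does hold. This completes the proof.

The upper limit in Eq.~(\ref{class}) cannot be raised. For $V\propto r^n/n$,
the virial theorem and Eq.~(\ref{hight}) give
$\rho=1-\frac{n}{n+2}\beta\Delta+o(\beta)$. This violates Eq.~(\ref{res2}) at
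high temperature for every $n>2$. For $n<0$ the same formula gives $\rho>1$, so
even the suppression $\rho<1$ found with oscillator wave functions is not
general.

The lower limit in Eq.~(\ref{class}) can be dropped if one accepts a bound
which involves the wave function. Suppose only that $V'\ge0$ and that $V'/r$ is
decreasing, together with the assumptions of section II. This allows any
increasing concave potential, including one which flattens because of string
breaking. The proofs that $s>0$, that $s'\le0$ and that $f_1/f_0$ is increasing
are unchanged. Also, $f_0$ is admissible in dimension $d+2$, since
$K_{d+2}f_0/f_0=E_0-V+2s_0$ with $s_0=-f_0'/rf_0$. Applying Eq.~(\ref{stepB})
to $f_0$, and then Eq.~(\ref{compare}) with $D=d+2$, we get
$\rho\ge(1+2\bar K_0/dT)^{-1}$.

We can also examine the resonance condition suggested in ref.~\cite{lss}.
Differentiating Eq.~(\ref{model}) with respect to $\beta$ at $U=0$ gives
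\begin{equation}
\frac{d}{d\beta}\ln\left(\rho\,e^{\beta\Delta}\right)
=\langle V\rangle_{w_1}-\langle V\rangle_{w_0}\ge0 ,
\end{equation}
where $w_j$ are the weights of Eq.~(\ref{duhamel}) at $\tau=0$. For a given
hadron, the enhancement over the Boltzmann ratio thus grows monotonically with
$\Delta/T$. It has no peak where $\Delta$ matches the thermal energy of the
quarks.

\section{Finite sources and relativistic distributions}

We return to $d=3$ and keep $U=0$ and Eq.~(\ref{class}). Let each quark have the
spatial distribution $e^{-{\bf x}^2/2R_s^2}$. The Wigner function of the
relative motion is then proportional to $e^{-2cr^2-\beta q^2}$, with
$2c=1/4R_s^2$. For $2c\beta<1$ this represents the operator
$e^{-cr^2}e^{-\beta'K}e^{-cr^2}$, where $\beta'=\beta/(1-2c\beta)$. Each $Y_j$
is now the product of two factors. One is the mean of $e^{-2cr^2}$ in the state
$\psi_j$. The other is $F_{3+2j}[\tilde f_j]$, evaluated at $\beta'$, for
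$\tilde f_j=e^{-cr^2}f_j$.

Multiplication by $e^{-cr^2}$ leaves $f_1/f_0$ unchanged and adds $2c$ to $s$.
By Eq.~(\ref{riccati}) it adds $2cD-4crk-4c^2r^2$ to $K_Df/f$, and this is a
decreasing function. So steps (3) and (4) apply to $\tilde f_0$ and
$\tilde f_1$.

Let $\epsilon=2c\langle r^2\rangle_1$, where $\langle r^2\rangle_1$ is the mean
square separation in the excited state. The mean of $e^{-2cr^2}$ is at most 1
in $\psi_0$. By Jensen's inequality it is at least $e^{-\epsilon}$ in $\psi_1$,
that is, with the weight $f_1^2r^4$. By Eq.~(\ref{cheb}) it is then also at
least $e^{-\epsilon}$ with the weight $f_1^2r^2$. Eqs.~(\ref{gap}) and
(\ref{eta}) now give $\eta\le2c+e^{\epsilon}\Delta/2$ for $\tilde f_1$.
Inserting this in $\rho\ge e^{-\epsilon}/(1+\beta'\eta)$ and restoring $\mu$,
we find
\begin{equation}
\rho\ge\left(1-\frac{1}{8\mu TR_s^2}\right)
\frac{e^{-\epsilon}}{1+e^{\epsilon}\Delta/2T},\qquad
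\epsilon=\frac{\langle r^2\rangle_1}{4R_s^2}.
\end{equation}
For example, take $R_s=3$ fm, $\langle r^2\rangle_1=1$ fm$^2$, $\mu=370$ MeV,
$\Delta=480$ MeV and $T=155$ MeV. The bound is then 0.37, compared with 0.39
for an infinite source.

Next consider a large source with relativistic Boltzmann distributions, keeping
the non-relativistic wave functions. For a hadron at rest in the fluid,
$e^{-\beta K}$ is replaced by
\begin{equation}
\prod_{i=1,2}e^{-(\sqrt{q^2+m_i^2}-m_i)/T}
=\int_0^\infty db\;n(b)\,e^{-bq^2/2\mu}.
\end{equation}
Such a representation with $n\ge0$ follows by applying to each factor the
formula
$e^{-a\sqrt z}=\frac{a}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-a^2/4t-tz}dt$.
Expanding both sides to order $q^2$ shows that $n$ is a probability density
with mean $1/T$. Let $Y_j(b)$ be the yields of section IV at inverse
temperature $b$. Eq.~(\ref{res2}) and Jensen's inequality give
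\begin{equation}
\rho=\frac{\int nY_1\,db}{\int nY_0\,db}\ge\frac{1}{1+\bar b\Delta/2},\qquad
\bar b=\frac{\int b\,nY_0\,db}{\int nY_0\,db}.
\end{equation}
Since $Y_0(b)$ is decreasing, $\bar b\le1/T$. Thus Eq.~(\ref{res2}) holds
unchanged for these hadrons.

\section{Candidate states for testing the bound}

We take $T=155$ MeV and masses from ref.~\cite{pdg}. Where several states are
listed, the mass is their average with weights $2J+1$. For comparison we use
the statistical model value $\rho_{\rm st}=(m^*/m)^{3/2}e^{-\Delta/T}$. The
mass factor is absent in a Galilean theory, and including it makes the quoted
enhancement smaller.

\medskip
{\bf Mesons :}
\begin{gather}
(\eta_c,\,J/\psi):\ m=3069\ {\rm MeV},\qquad
(\chi_{c0},\chi_{c1},\chi_{c2}):\ m^*=3525\ {\rm MeV},\nonumber\\
\rho\ge0.40,\qquad\rho_{\rm st}=0.065,\qquad\rho/\rho_{\rm st}\ge6.2 .
\end{gather}
\begin{gather}
(D_s,\,D_s^*):\ m=2076\ {\rm MeV},\qquad
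(D_{s1}(2536),\,D_{s2}^*(2573)):\ m^*=2556\ {\rm MeV},\nonumber\\
\rho\ge0.39,\qquad\rho_{\rm st}=0.062,\qquad\rho/\rho_{\rm st}\ge6.3 .
\end{gather}

{\bf Baryons} (quark-diquark or hypercentral description){\bf\ :}
\begin{gather}
\Lambda_c:\ m=2286\ {\rm MeV},\qquad
(\Lambda_c(2595),\,\Lambda_c(2625)):\ m^*=2616\ {\rm MeV},\nonumber\\
\rho\ge0.48,\qquad\rho_{\rm st}=0.146,\qquad\rho/\rho_{\rm st}\ge3.3 .
\end{gather}
\begin{gather}
\Lambda:\ m=1116\ {\rm MeV},\qquad
\Lambda(1520):\ m^*=1519\ {\rm MeV},\nonumber\\
\rho\ge0.43,\qquad\rho_{\rm st}=0.118,\qquad\rho/\rho_{\rm st}\ge3.6 .
\end{gather}

For the $D_s$ system we have left $D_{s0}^*(2317)$ and $D_{s1}(2460)$ out of
the average, since their structure is disputed. Including them would lower
$\Delta$ and raise the bound on $\rho$.

A measured ratio also contains feed-down. Let us count these two states as
$L=1$ states and assume that they and the $D_s^*$ always decay to $D_s$. We
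neglect all other feed-down to $D_s$. Four $L=0$ and four $L=1$ spin states
then contribute to the $D_s$ yield, and
\begin{equation}
\frac{N(D_{s1}(2536))}{N(D_s)}=\frac{3\rho}{4+4\rho}\ge0.21 .
\label{ds}
\end{equation}
Statistical weights for the same five hadrons give 0.043. The tuned oscillator
calculation of ref.~\cite{cholee}, which also includes fragmentation, gives
0.26. Eq.~(\ref{ds}) shows that a value of this size is not a peculiarity of
the oscillator or of a small $\omega$. In our model, no potential obeying
Eq.~(\ref{class}) can remove the excess while reproducing the observed
splitting. In $pp$ collisions the measured $p_T$ integrated ratio agrees with a
statistical model \cite{aliceds,chinu}. Its measurement in central
nucleus-nucleus collisions would therefore test the signal of ref.~\cite{lss}.
The $D_{s1}(2536)$ is well suited for this, since with a width of about 1 MeV
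it decays outside the medium.

The $\Lambda(1520)$ is a less reliable case, because its quarks are light and
spin dependent forces are large. Its measured yield in central collisions lies
below the statistical value \cite{star,alicelam}. Ref.~\cite{km} attributed
this to recombination, having found a factor 0.5--0.6 for the $L=1$ state. That
factor is the analogue of our $\rho$, and should be compared with
$\rho_{\rm st}\simeq0.12$. It describes a suppression relative to the
statistical model only if it is multiplied by a further Boltzmann factor, which
Eq.~(\ref{model}) does not contain. By Eq.~(\ref{sandwich}), no amount of
screening brings $\rho$ below $e^{-\Delta/T}$ in a large source, and by
Eq.~(\ref{res2}) quasi-free quarks give a clear excess. The observed deficit
must then come from physics outside the quasi-free model, such as rescattering
in the hadronic phase.

\section{Conclusions}

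We have shown that the enhancement of orbitally excited hadrons anticipated in
ref.~\cite{lss} is a general property of sudden recombination. Its sign is set
by screening, and $\rho$ is a monotonic function of the force acting in the
plasma. For quasi-free quarks the enhancement over the Boltzmann ratio is at
least $e^{\Delta/T}/(1+\Delta/2T)$ for every potential between the Coulomb and
the harmonic form. This bound is the best possible one in terms of $\Delta$ and
$T$. The enhancement does not require $\Delta$ to be close to $T_c$.

The main limitations are those of the model. We have used non-relativistic
bound states and real, spin independent potentials, and for partial screening
our only explicit lower bound is the Boltzmann value. Moreover, the sudden
approximation leaves the energy balance to the surrounding medium.
Recombination which conserves energy and runs to equilibrium gives thermal
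ratios \cite{rr}, and inelastic hadronic collisions will also drive $R^*$
towards its thermal value. If the ratio in Eq.~(\ref{ds}) is found near the
statistical value, the explanation will have to be sought in effects of this
kind, or in a force between the quarks which survives in the plasma. A change
of the binding potential within the class of Eq.~(\ref{class}) cannot account
for it.

\end{document}
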